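\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.55cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\AW}{\mathcal{AW}_2}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\Law}{\mathcal L}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\setlist{nosep}
\title{Gradient flows of entropy\\ for the adapted Wasserstein distance}
\author{Claude}
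\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Jordan--Kinderlehrer--Otto theorem for the adapted Wasserstein distance $\AW$ between laws of $d$-dimensional processes with $T$ dates. The minimizing movements of $\int\rho\log\rho+\int V\rho$ converge to the solution of
\[
 \partial_s\rho=\sum_{t=1}^T\nabla_t\cdot\bigl(\rho\,\E_\rho[\nabla_t(\log\rho+V)\mid\FF_t]\bigr).
\]
We first treat the entropy ($V=0$) on $(\R^d)^T$. For every $d$ and $T$, and every initial law with finite entropy and second moment, the scheme is well defined and converges for all times to the unique weak solution. We then allow an arbitrary smooth potential on the torus, with smooth positive initial data. The equation has a unique maximal smooth solution, and the scheme with step $\tau$ converges to it at rate $\tau$ in $\AW$ and $\tau^2$ in relative entropy. This solution is global and relaxes exponentially when $d=1$, and in every dimension when the initial law is near equilibrium. The entropy is not displacement convex for $\AW$. Our proofs use a date-by-date construction and a one-step relative entropy estimate instead. As an application, we compute the flow of Gaussian processes.
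\end{abstract}

\section{Introduction}

Jordan, Kinderlehrer, and Otto \cite{JKO} showed that the Fokker--Planck equation is the steepest descent of the free energy $\EE(\rho)=\int\rho\log\rho+\int V\rho$ in the Wasserstein metric $W_2$. Their theorem is the starting point of the theory of gradient flows of probability measures \cite{Otto,AGS}. For laws of stochastic processes, however, $W_2$ ignores the order in which information is revealed. The nested, or adapted, distance $\AW$ \cite{PP,BBLZ} corrects this by admitting only bicausal couplings. Bartl, Beiglb\"ock, and Pammer \cite{BBP} proved that its completion is a geodesic space, and proposed that it can play for processes the role that $W_2$ plays for measures. A basic test of this program is whether the scheme
\begin{equation}\label{eq:scheme}
 \nu_{j+1}\in\operatorname*{argmin}_\nu\Bigl\{\EE(\nu)+\frac1{2\tau}\AW(\nu_j,\nu)^2\Bigr\}
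\end{equation}
converges as $\tau\downarrow0$, and to which equation.

Several recent papers lead up to this question. Acciaio, Kr\v sek, Pammer, and Rodrigues \cite{AKPR} characterized absolutely continuous curves of processes as groundwork for a theory of gradient flows, and left gradients to future research. Curvature and Gaussian tangent cones were studied in \cite{ABGHP}. The conditional gradient $\E[\nabla_t\phi\mid\FF_t]$ appears in the sensitivity formulas of Bartl and Wiesel \cite{BW} and in Wang's local expansion of $\AW$ \cite{Wang}. Closest to our subject, Sauldubois and Zhang \cite{SZ}, following \cite{CLP}, derived a constrained adapted gradient flow for two dates and proved its well-posedness and long-time convergence. Their derivation from the metric is formal, and the first coordinate does not move, as in the fibered flows of \cite{PePo}. To our knowledge, no convergence theorem for \eqref{eq:scheme} was available for $T\ge2$, even when $V=0$.

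The classical arguments fail for two reasons. First, the entropy is not $\lambda$-convex along geodesics for any $\lambda\in\R$. Take independent standard normal variables $Z_1,Z_2$ and the two laws $\Law(Z_1,\pm2Z_1+Z_2)$. After optimizing the second date, the bicausal cost is $10+6\,\E[X_1Y_1]$. The optimal coupling therefore has $Y_1=-X_1$, and the midpoint has infinite entropy. This degeneration of Gaussian geodesics is known; see \cite{ABGHP} and the references there. Second, the sublevel sets of the entropy are not compact. On the two-torus, the densities $1+\frac12\sin2\pi(lx_1-x_2)$, $l\in\mathbb N$, have the same entropy, but no subsequence converges in $\AW$ to a path law.

We show that the scheme nevertheless converges, under the hypotheses stated below. Its limit is the \emph{adapted Fokker--Planck equation}
\begin{equation}\label{eq:FP}
 \partial_s\rho+\sum_{t=1}^T\nabla_t\cdot(\rho\,b_t)=0,
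 \qquad b_t=-\E_\rho[\nabla_t(\log\rho+V)\mid\FF_t].
\end{equation}
Here $t$ is the date of the process and $s$ is the time of the flow. For $T\ge2$ the equation is nonlinear, nonlocal, and only partly parabolic. Each conditional law diffuses in its own variable and is merely transported in the past variables.

For $V=0$ on $(\R^d)^T$, we settle the question for all initial laws of finite entropy and second moment. The scheme separates into classical schemes for the conditional laws, and we pass to the limit along particle trajectories. For a single date, the convergence of iterated transport maps was studied by Ambrosio, Lisini, and Savar\'e \cite{ALS}. A potential that couples the dates destroys this separation. We then use a discrete form of the relative entropy method \cite{Yau}: each step is compared with the image of the previous iterate under the exact flow of \eqref{eq:FP}. As in \cite{Wang}, a block-triangular flow supplies the bicausal competitor. This argument needs no convexity or compactness, but it needs a smooth solution, which we construct on the torus.

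The smooth solution is global for scalar processes, for separable potentials, and near equilibrium. For $d\ge2$, coupled potentials, and large data, we prove convergence up to the maximal time of smoothness, and we do not know whether that time is always infinite. Section~\ref{sec:main} states the results, and Section~\ref{sec:app} gives two applications. Section~\ref{sec:proofs} proves convergence of the scheme, and Section~\ref{sec:pde} contains the estimates for \eqref{eq:FP}.

\section{Main results}\label{sec:main}

\subsection{Setting and adapted velocity}

Fix $d,T\ge1$ and put $N=dT$. The state space $M$ is $\R^d$ or $\T^d=\R^d/\mathbb Z^d$. A \emph{path law} is an element of $\PP_2(M^T)$. We write $x_{1:t}=(x_1,\dots,x_t)$, $x_{<t}=x_{1:t-1}$, and $x_{>t}=x_{t+1:T}$. The canonical filtration is $(\FF_t)$, and $\nabla_t$ is the gradient in $x_t$. A map or vector field is \emph{triangular} if its $t$-th block depends only on $x_{1:t}$. The conditional law of $X_t$ given $X_{<t}=x_{<t}$ under $\nu$ is $k_t^\nu(x_{<t})$. We identify absolutely continuous measures with their densities.

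A coupling $(X,Y)$ of $\mu$ and $\nu$ is \emph{bicausal} if, for every $t$, the law of $(X_t,Y_t)$ given $(X_{<t},Y_{<t})$ couples $k^\mu_t(X_{<t})$ and $k_t^\nu(Y_{<t})$. In that case $X$ and $Y_{1:t}$ are conditionally independent given $X_{1:t}$. We set
\[
 \AW(\mu,\nu)^2=\min_{(X,Y)\text{ bicausal}}\ \sum_{t=1}^T\E|X_t-Y_t|^2,
\]
using the geodesic distance on the torus. The minimum is attained \cite{BBLZ,BBP}.

Let $\Ent(\nu)=\int\nu\log\nu$, with the value $+\infty$ if $\nu$ has no density, and let $\KL$ denote relative entropy. We use the chain rules
\begin{equation}\label{eq:chain}
 \Ent(\nu)=\sum_t\E_\nu\Ent(k_t^\nu),\qquad
 \KL(\nu\mid\mu)=\sum_t\E_\nu\KL(k_t^\nu\mid k_t^\mu).
\end{equation}
The potential $V:M^T\to\R$ is smooth with bounded Hessian, and $\EE(\nu)=\Ent(\nu)+\int V\,d\nu$. Integrating out the future variables shows that the velocity in \eqref{eq:FP} is
\begin{equation}\label{eq:b}
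 b_t=-\nabla_t\log k_t-m_t,\qquad k_t=k_t^\rho,\quad m_t=\E_\rho[\nabla_tV\mid\FF_t].
\end{equation}
This form requires no regularity of $k_t$ in the past variables.

\subsection{The entropy on Euclidean path space}

Let $M=\R^d$ and $V=0$. A \emph{weak solution} of \eqref{eq:FP} is an $\AW$-continuous curve of path laws $(\mu_s)_{s\ge0}$ with the following properties. For $\mu_s\,ds$-almost every $(s,x)$, each $k_t^{\mu_s}(x_{<t})$ has a density in $W^{1,1}_{\rm loc}(\R^d)$. The field $b_t=-\nabla_tk_t^{\mu_s}/k_t^{\mu_s}$ belongs to $L^2(\mu_s\,ds)$ on bounded time intervals. The continuity equation in \eqref{eq:FP} holds in distributions.

\begin{theorem}[Adapted heat flow]\label{thm:heat}
Let $M=\R^d$ and $V=0$, and let $\mu_0$ be a path law with finite entropy. For every $\tau>0$, each step of \eqref{eq:scheme} started at $\nu_0=\mu_0$ has a unique minimizer among path laws. Equation \eqref{eq:FP} has a unique weak solution $(\mu_s)$ starting at $\mu_0$. For every $S<\infty$,
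\[
 \lim_{\tau\downarrow0}\ \max_{j\tau\le S}\AW(\nu_j,\mu_{j\tau})=0,
 \qquad
 \Ent(\mu_S)+\int_0^S\|b\|_{L^2(\mu_s)}^2\,ds=\Ent(\mu_0).
\]
\end{theorem}

\subsection{Potentials that couple the dates}

\begin{assumption}[Smooth periodic data]\label{ass:smooth}
We have $M=\T^d$ and $V\in C^\infty(\T^N)$, normalized so that $\pi=e^{-V}$ is a probability density. The law $\mu_0$ has a smooth positive density $\rho_0$.
\end{assumption}

Under this assumption, $\EE=\KL(\,\cdot\mid\pi)$. We write $\|\cdot\|_r$ for the norm of $H^r(\T^N)$ and fix an integer $n>N/2+2$.

\begin{theorem}[Well-posedness and relaxation]\label{thm:pde}
Under Assumption~\ref{ass:smooth}, equation \eqref{eq:FP} has a unique maximal smooth positive solution $\mu_s=\rho_s\,dx$, defined for $0\le s<S_*$ with $S_*>0$. It satisfies
\begin{equation}\label{eq:decay}
 \KL(\mu_s\mid\pi)\le e^{-cs}\,\KL(\mu_0\mid\pi),\qquad c=c(V)>0.
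\end{equation}
Moreover, $S_*=\infty$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $d=1$;
\item $V(x)=\sum_tV_t(x_t)$;
\item $\|\rho_0-\pi\|_n\le\delta$, where $\delta=\delta(V,n)>0$.
\end{enumerate}
\end{theorem}

Because compactness fails, we do not assume that the infimum in \eqref{eq:scheme} is attained. A sequence of path laws with $\nu_0=\mu_0$ is a \emph{$(\tau,\varepsilon)$-scheme} if each $\nu_{j+1}$ achieves that infimum up to an additive error $\varepsilon\ge0$. Such sequences exist for every $\varepsilon>0$.

\begin{theorem}[First-order convergence]\label{thm:rate}
Under Assumption~\ref{ass:smooth}, for every $S<S_*$ there are $C,\tau_0>0$ such that every $(\tau,\varepsilon)$-scheme with $\tau\le\tau_0$ satisfies
\begin{equation}\label{eq:rate}
 \AW(\nu_j,\mu_{j\tau})^2+\KL(\nu_j\mid\mu_{j\tau})\le C\Bigl(\tau^2+\frac\varepsilon\tau\Bigr),
 \qquad j\tau\le S.
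\end{equation}
\end{theorem}

One can also minimize exactly, after passing to filtered processes. Let $\overline\PP$ be the completion of the path laws on $\T^N$ under $\AW$. It is compact by \cite[Theorem~5.1]{BBP}. Let $\overline\EE$ be the lower semicontinuous envelope of $\EE$ on $\overline\PP$. Then each step of \eqref{eq:scheme} for $\overline\EE$ has a minimizer in $\overline\PP$.

\begin{corollary}[Exact minimizing movements]\label{cor:exact}
Under Assumption~\ref{ass:smooth}, let $(\XX_j)$ be any sequence of such minimizers with $\XX_0=\mu_0$. For $S<S_*$ and small $\tau$, we have $\max_{j\tau\le S}\AW(\XX_j,\mu_{j\tau})\le C_S\tau$. If $S_*=\infty$, then also $\sup_{j\ge0}\AW(\XX_j,\mu_{j\tau})\to0$ as $\tau\downarrow0$.
\end{corollary}

\subsection{One-step relative entropy estimate}

The next estimate replaces displacement convexity. It holds for both choices of $M$.

\begin{proposition}[One-step estimate]\label{prop:step}
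Let $\mu_s=\rho_s\,dx$, $0\le s\le S$, be path laws forming a smooth positive solution of \eqref{eq:FP}. Assume that $b$ is smooth and uniformly Lipschitz in $x$. Put $\psi_s=\log\rho_s+V$ and $a=\partial_sb+(b\cdot\nabla)b$. Suppose that, for some $L\ge1$, every $s\le S$, and every path law $\nu$,
\begin{align}
 \|\nabla^2\psi_s\|_\infty&\le L,\label{eq:H1}\\
 \sum_t\E_\nu\bigl|b_t(s,\cdot)+\E_\nu[\nabla_t\psi_s\mid\FF_t]\bigr|^2&\le L\,\KL(\nu\mid\mu_s),\label{eq:H2}\\
 \E_\nu|a(s,\cdot)|^2&\le L\bigl(1+\KL(\nu\mid\mu_s)\bigr).\label{eq:H3}
\end{align}
For any $(\tau,\varepsilon)$-scheme with $\tau\le1/(2L)$, the numbers $H_j=\KL(\nu_j\mid\mu_{j\tau})$ satisfy
\[
 H_{j+1}\le(1+4L\tau)H_j+2L\tau^3+\varepsilon,\qquad (j+1)\tau\le S.
\]
\end{proposition}

\section{Applications}\label{sec:app}

\subsection{Gaussian processes}

Let $M=\R^d$ and $V(x)=\frac12x\cdot Ax$, where $A$ is any symmetric positive definite $N\times N$ matrix. Let $\Pi$ be the orthogonal projection onto block lower triangular matrices. Every nondegenerate Gaussian path law has the form $\mu_0=\NN(c_0,P_0P_0^\top)$, with $P_0=\Pi P_0$ invertible.

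\begin{proposition}[Gaussian flow]\label{prop:gauss}
The system
\[
 \dot c=-Ac,\qquad \dot P=-\Pi\bigl(AP-P^{-\top}\bigr)
\]
has a global solution, and $\mu_s=\NN(c_s,P_sP_s^\top)$ solves \eqref{eq:FP}. The estimate \eqref{eq:rate} holds for every $S<\infty$, with the scheme ranging over all path laws.
\end{proposition}

\begin{proof}
The equation for $P$ is the Euclidean gradient flow of $\frac12\operatorname{tr}(P^\top AP)-\log|\det P|$ on invertible block lower triangular matrices. This function has compact sublevel sets, so the flow is global. For $X=c+PZ$ with $Z\sim\NN(0,I_N)$, we have $\FF_t=\sigma(Z_{1:t})$ and $\nabla\psi_s(X)=Ac+(AP-P^{-\top})Z$. Conditioning gives $b(s,X)=\dot c+\dot PZ$, which proves \eqref{eq:FP}.

The fields $\nabla\psi_s$, $b$, and $a$ are affine, with coefficients bounded on $[0,S]$. This gives \eqref{eq:H1}. A Gaussian law $\gamma$ with covariance at most $\lambda I$ satisfies $W_2(\cdot,\gamma)^2\le2\lambda\KL(\cdot\mid\gamma)$ \cite{Tal}. Applied to $\mu_s(\cdot\mid x_{1:t})$, this inequality and \eqref{eq:chain} give \eqref{eq:H2}. Applied to $\mu_s$, it gives \eqref{eq:H3}. Each kernel of $\mu_s$ has an affine mean and a covariance independent of the past, so Lemma~\ref{lem:T2} below applies. Iterating Proposition~\ref{prop:step} completes the proof.
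\end{proof}

For example, let $d=1$, $T=2$, $A=I$, and $\mu_0=\Law(Z_1,\theta Z_1+Z_2)$. Then $\mu_s=\Law(Z_1,\theta e^{-s}Z_1+Z_2)$. The covariance between the two dates is $\theta e^{-s}$, whereas the classical Fokker--Planck flow gives $\theta e^{-2s}$.

\subsection{Slope and adapted Fisher information}

The solutions in Theorem~\ref{thm:pde} are curves of maximal slope in the sense of \cite{AGS}. To see this, note that every path law satisfies
\begin{equation}\label{eq:split}
 \EE(\nu)=\KL(\nu\mid\mu_s)+\int\psi_s\,d\nu.
\end{equation}
Drop the first term, expand $\psi_s$ along an optimal bicausal coupling, and condition $\nabla_t\psi_s$ on $\FF_t$. This gives
\[
 \EE(\nu)\ge\EE(\mu_s)-\|b\|_{L^2(\mu_s)}\AW(\mu_s,\nu)-\tfrac12\|\nabla^2\psi_s\|_\infty\AW(\mu_s,\nu)^2.
\]
Hence the descending slope is at most $\|b\|_{L^2(\mu_s)}$. The flow of $b$ gives the same bound for the metric speed. On the other hand,
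\begin{equation}\label{eq:dissipation}
 \frac d{ds}\EE(\mu_s)=\int\nabla\psi_s\cdot b\,d\mu_s=-\|b\|_{L^2(\mu_s)}^2,
\end{equation}
so both bounds are equalities. In particular, the squared slope is the adapted Fisher information $\sum_t\E_{\mu_s}|\E_{\mu_s}[\nabla_t\psi_s\mid\FF_t]|^2$.

\section{Proofs of the convergence results}\label{sec:proofs}

\subsection{Comparison with the exact flow}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We may assume $H_j<\infty$. Put $s=j\tau$, $s'=s+\tau$, and $\psi=\psi_{s'}$. Let $\Phi_\sigma$ be the flow of $b$ from time $s$ to time $\sigma$. It is a triangular diffeomorphism with triangular inverse, and it maps $\mu_s$ to $\mu_\sigma$. Consequently,
\begin{equation}\label{eq:invariance}
 \KL\bigl((\Phi_\sigma)_\#\nu_j\mid\mu_\sigma\bigr)=H_j,\qquad s\le\sigma\le s'.
\end{equation}
Write $\Phi(y)=\Phi_{s'}(y)=y+\tau\beta(y)$, where $\beta(y)=\tau^{-1}\int_s^{s'}b(\sigma,\Phi_\sigma(y))\,d\sigma$. Set $\widehat\nu=\Phi_\#\nu_j$.

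Let $(Y,Y')$ be an optimal bicausal coupling of $\nu_j$ and $\nu_{j+1}$. Write $Y'_t=Y_t+\tau w_t$, choosing $\tau w_t\in[-\frac12,\frac12)^d$ on the torus. The coupling $(Y,\Phi(Y))$ is also bicausal, with cost at most $\tau^2\E|\beta(Y)|^2$. We use $\widehat\nu$ as a competitor in \eqref{eq:scheme} and apply \eqref{eq:split} at time $s'$. By \eqref{eq:invariance},
\begin{equation}\label{eq:compare}
 H_{j+1}+\E\,f_Y(w)\le H_j+\E\,f_Y(\beta(Y))+\varepsilon,
 \qquad f_y(z)=\psi(y+\tau z)+\frac\tau2|z|^2.
\end{equation}
By \eqref{eq:H1}, $\nabla^2f_y\succeq\tau(1-L\tau)I\succeq\frac\tau2I$. Writing $\beta=\beta(Y)$, we obtain
\[
 f_Y(w)-f_Y(\beta)\ge\tau\bigl(\beta+\nabla\psi(\Phi(Y))\bigr)\cdot(w-\beta)+\frac\tau4|w-\beta|^2.
\]
The block $w_t-\beta_t$ is a function of $(Y_{1:t},Y'_{1:t})$. By causality, $\nabla_t\psi(\Phi(Y))$ may therefore be replaced, under the expectation, by its conditional mean given $Y_{1:t}$. Since $Y_{1:t}$ and $\Phi(Y)_{1:t}$ generate the same $\sigma$-field, the linear coefficient becomes
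\[
 R_t=\beta_t(Y)+\E_{\widehat\nu}[\nabla_t\psi\mid\FF_t](\Phi(Y)).
\]
Completing the square in \eqref{eq:compare} yields
\begin{equation}\label{eq:residual}
 H_{j+1}\le H_j+\tau\,\E|R|^2+\varepsilon.
\end{equation}

It remains to bound $R$. The derivative of $\sigma\mapsto b(\sigma,\Phi_\sigma(y))$ is $a(\sigma,\Phi_\sigma(y))$. Thus \eqref{eq:H3} and \eqref{eq:invariance} give
\[
 \E|\beta(Y)-b(s',\Phi(Y))|^2\le\tau\int_s^{s'}\E|a(\sigma,\Phi_\sigma(Y))|^2\,d\sigma\le L\tau^2(1+H_j).
\]
Combining this with \eqref{eq:H2} for $\widehat\nu$ at time $s'$, we get $\E|R|^2\le2L\tau^2(1+H_j)+2LH_j$. Substitution in \eqref{eq:residual} proves the claim.
\end{proof}

To pass from entropy to distance, we use the sequential coupling of Marton \cite{Marton} and Djellout, Guillin, and Wu \cite{DGW}. On $\R^d$, the following form is \cite[Lemma~5.3]{Wang}.

\begin{lemma}[Adapted transport--entropy bound]\label{lem:T2}
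Suppose that, for all dates $t$, histories $z,z'$, and laws $\lambda\in\PP_2(M)$,
\[
 W_2(\lambda,k_t^\mu(z))^2\le L\,\KL(\lambda\mid k_t^\mu(z)),\qquad
 W_2(k_t^\mu(z),k_t^\mu(z'))^2\le L|z-z'|^2.
\]
Then $\AW(\mu,\nu)^2\le2L(1+2L)^{T-1}\KL(\nu\mid\mu)$ for every path law $\nu$.
\end{lemma}

\begin{proof}
At each date, couple $k_t^\mu(X_{<t})$ and $k_t^\nu(Y_{<t})$ optimally and measurably. Put $c_t=\E|X_{1:t}-Y_{1:t}|^2$. Passing through $k_t^\mu(Y_{<t})$ gives $c_t\le(1+2L)c_{t-1}+2L\,\E_\nu\KL(k_t^\nu\mid k_t^\mu)$. Iterate and use \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Conditions \eqref{eq:H1} and \eqref{eq:H3} hold by smoothness on $[0,S]\times\T^N$. The vector in \eqref{eq:H2} is the difference between the means of $\nabla_t\psi_s$ under $\nu(\cdot\mid x_{1:t})$ and $\mu_s(\cdot\mid x_{1:t})$. Pinsker's inequality and \eqref{eq:chain} bound its mean square by $2\|\nabla\psi_s\|_\infty^2\KL(\nu\mid\mu_s)$. Since $H_0=0$, Proposition~\ref{prop:step} gives
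\[
 H_j\le Se^{4LS}\bigl(2L\tau^2+\varepsilon/\tau\bigr),\qquad j\tau\le S.
\]
The kernels of $\mu_s$ are uniformly bounded above and away from zero. They satisfy a uniform logarithmic Sobolev inequality by \cite{HS}, and hence the first hypothesis of Lemma~\ref{lem:T2} by \cite{OV}. The second follows from the first, because
\[
 \KL(k_t(z')\mid k_t(z))\le\int\frac{|k_t(z')-k_t(z)|^2}{k_t(z)}\le C|z-z'|^2.
\]
Lemma~\ref{lem:T2} now gives \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Fix $\tau$. For $1\le j\le S/\tau$, choose path laws $\nu_j^l\to\XX_j$ with $\EE(\nu_j^l)\to\overline\EE(\XX_j)$, and put $\nu_0^l=\mu_0$. The function $\XX\mapsto\inf_\nu\{\EE(\nu)+\AW(\XX,\nu)^2/(2\tau)\}$ is continuous on $\overline\PP$ and equals the minimum of the relaxed problem. Therefore $(\nu_j^l)_{j\le S/\tau}$ is a $(\tau,\varepsilon_l)$-scheme with $\varepsilon_l\to0$. Letting $l\to\infty$ in \eqref{eq:rate} proves the first claim.

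By \eqref{eq:split} and Pinsker's inequality, the same limit gives $\overline\EE(\XX_j)\le\EE(\mu_{j\tau})+C_S\tau$ for $j\tau\le S$. The sequence $\overline\EE(\XX_j)$ is nonincreasing, and $\AW(\cdot,\pi)^2\le C\overline\EE$ by Lemma~\ref{lem:T2}. If $S_*=\infty$, then \eqref{eq:decay} implies
\[
 \sup_{j\tau\ge S}\AW(\XX_j,\mu_{j\tau})^2\le Ce^{-cS}+C_S\tau.
\]
Let $\tau\downarrow0$ and then $S\to\infty$.
\end{proof}

\subsection{Particle trajectories for one date}

In the rest of this section, $M=\R^d$, $V=0$, $\tau\le1$, and $S$ is fixed. Let $\Gamma=C([0,S];\R^d)$ with the uniform norm, and let $\gamma_s=\NN(0,2sI_d)$.

Take $\kappa\in\PP_2(\R^d)$ with finite entropy, and put $\kappa_s=\kappa*\gamma_s$. We use the following classical facts \cite{JKO,AGS}. The entropy is displacement convex and lower semicontinuous for $W_2$. The functional $\Ent+W_2(\kappa,\cdot)^2/(2\tau)$ has a unique minimizer $J_\tau\kappa$. The iterates $J_\tau^j\kappa$ converge in $W_2$ to $\kappa_s$ when $\tau\downarrow0$ and $j\tau\to s$. Finally, $v_s=-\nabla\log\kappa_s$ satisfies
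\begin{equation}\label{eq:debruijn}
 I:=\int_0^S\|v_s\|_{L^2(\kappa_s)}^2\,ds=\Ent(\kappa)-\Ent(\kappa_S).
\end{equation}

Draw $\omega(0)$ from $\kappa$. Obtain $\omega((j+1)\tau)$ from $\omega(j\tau)$ by the Brenier map from $J^j_\tau\kappa$ to $J_\tau^{j+1}\kappa$, and interpolate affinely. Let $\eta^\tau[\kappa]$ be the resulting law on $\Gamma$. These Brenier maps are almost everywhere invertible, so any one of the values $\omega(j\tau)$ determines $\omega$ almost surely.

Let $\Gamma[\kappa]$ be the set of $\omega\in\Gamma$ that solve $\dot\omega=v_s(\omega)$ on $(0,S]$. Since $v$ is smooth for $s>0$, such a curve is determined by its value at any one time $s>0$. We will not need uniqueness from time zero.

\begin{lemma}[Limit of the particle laws]\label{lem:particles}
There is exactly one law $\eta[\kappa]$ on $\Gamma[\kappa]$ with marginals $(\kappa_s)_{s\le S}$, and $\eta^\tau[\kappa]\to\eta[\kappa]$ in $(\PP_2(\Gamma),W_2)$. The second moments of $\eta^\tau[\kappa]$ and $\eta[\kappa]$ are at most
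\[
 B(\kappa)=C_S\Bigl(1+\int|x|^2\,d\kappa+|\Ent(\kappa)|\Bigr).
\]
\end{lemma}

\begin{proof}
Compare $J_\tau\kappa$ with the points of the geodesic from $J_\tau\kappa$ to $\kappa$, and let these points tend to $J_\tau\kappa$. Displacement convexity gives $W_2(\kappa,J_\tau\kappa)^2/\tau\le\Ent(\kappa)-\Ent(J_\tau\kappa)$. With $\mathcal A(\omega)=\int_0^S|\dot\omega|^2ds$ and $l=\lceil S/\tau\rceil$, it follows that
\begin{equation}\label{eq:action}
 \int\mathcal A\,d\eta^\tau\le\mathfrak a:=\sum_{j<l}\frac{W_2(J_\tau^j\kappa,J_\tau^{j+1}\kappa)^2}\tau\le\Ent(\kappa)-\Ent(J_\tau^l\kappa).
\end{equation}
The second moment of $J^l_\tau\kappa$ is at most $2\int|x|^2d\kappa+2(S+1)\mathfrak a$. Also, $-\Ent(\lambda)\le\theta\int|x|^2d\lambda+C_\theta$ for every $\theta>0$. Taking $\theta=1/(4S+4)$ bounds $\mathfrak a$. The moment bound for $\eta^\tau$, and for its weak limits, then follows from
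\begin{equation}\label{eq:sup}
 \|\omega\|_\infty^2\le2|\omega(0)|^2+2S\mathcal A(\omega).
\end{equation}

By \eqref{eq:action}, \eqref{eq:debruijn}, and lower semicontinuity, $\limsup_\tau\int\mathcal A\,d\eta^\tau\le I$. Hence $(\eta^\tau)$ is tight. Any weak limit $\eta$ has marginals $\kappa_s$ and satisfies $\int\mathcal A\,d\eta\le I$. For $\phi\in C_c^\infty((0,S)\times\R^d)$,
\[
 \iint\nabla\phi(s,\omega(s))\cdot\dot\omega(s)\,ds\,d\eta
 =-\iint\partial_s\phi\,d\kappa_s\,ds
 =\iint\nabla\phi\cdot v_s\,d\kappa_s\,ds.
\]
Truncating $\log\kappa_s$ smoothly and cutting off in space and time shows that $v$ is an $L^2(\kappa_s\,ds)$-limit of such gradients. Thus $\iint v_s(\omega)\cdot\dot\omega\,ds\,d\eta=I$, and
\[
 \iint|\dot\omega-v_s(\omega)|^2\,ds\,d\eta=\int\mathcal A\,d\eta-I\le0.
\]
So $\eta$ is concentrated on $\Gamma[\kappa]$. Evaluation at time $S$ is injective there, which gives uniqueness and convergence of the whole family.

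We have also shown that $\int\mathcal A\,d\eta^\tau\to\int\mathcal A\,d\eta$. Since $\min(\mathcal A,K)$ is lower semicontinuous,
\[
 \limsup_\tau\int(\mathcal A-K)_+\,d\eta^\tau\le\int(\mathcal A-K)_+\,d\eta
 \qquad\text{for every }K.
\]
By \eqref{eq:sup}, $\|\omega\|_\infty^2$ is uniformly integrable as $\tau\downarrow0$. Convergence in $W_2$ follows.
\end{proof}

These objects depend measurably on $\kappa$. For $\eta^\tau$, this follows from uniqueness and stability of the minimizers and optimal plans, and $\eta$ is a pointwise limit. Moreover, the continuous map $(\kappa,s,\omega)\mapsto(\kappa,s,\omega(s))$ is injective on the Borel set $\{s>0,\ \omega\in\Gamma[\kappa]\}$. Its inverse is Borel by the Lusin--Souslin theorem.

\subsection{The adapted heat flow}

We now prove Theorem~\ref{thm:heat}.

\paragraph{Construction of the solution.}
Draw curves $Y_1,\dots,Y_T\in\Gamma$ successively, with
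\[
 \Law(Y_t\mid Y_{<t})=\eta[K_t],\qquad K_t=k_t^{\mu_0}(Y_{<t}(0)).
\]
Then $Y(0)\sim\mu_0$. By \eqref{eq:chain}, $K_t$ has finite entropy almost surely and $\E B(K_t)<\infty$. Set $\mu_s=\Law(Y(s))$.

For $s>0$, the point $Y_{1:t}(s)$ determines the curves $Y_{1:t}$. Indeed, by induction it determines $Y_{<t}$, hence $K_t$, and hence $Y_t\in\Gamma[K_t]$. It follows that
\begin{equation}\label{eq:kernels}
 k_t^{\mu_s}(Y_{<t}(s))=\Law(Y_t(s)\mid Y_{<t})=K_t*\gamma_s.
\end{equation}
At $s=0$, this holds by construction. Consequently $\dot Y_t=b_t(s,Y_{1:t}(s))$, which gives the continuity equation. The entropy identity follows from \eqref{eq:chain}, \eqref{eq:debruijn}, and \eqref{eq:kernels}. By \eqref{eq:kernels} and the tower property, $(Y(s),Y(s'))$ is bicausal. Thus $\AW(\mu_s,\mu_{s'})^2\le\E|Y(s)-Y(s')|^2$, and $(\mu_s)$ is a weak solution on $[0,S]$.

\paragraph{Identification of the scheme.}
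Let $e_\tau(\kappa)$ be the minimum of $\Ent+W_2(\kappa,\cdot)^2/(2\tau)$. Let $\mu$ have finite entropy, and let $(X,X')$ be a bicausal coupling of $\mu$ and $\nu$. By \eqref{eq:chain},
\begin{align*}
 \Ent(\nu)+\frac{\E|X-X'|^2}{2\tau}
 &\ge\sum_t\E\Bigl[\Ent\bigl(k_t^\nu(X'_{<t})\bigr)+\frac{W_2\bigl(k_t^\mu(X_{<t}),k_t^\nu(X'_{<t})\bigr)^2}{2\tau}\Bigr]\\
 &\ge\sum_t\E_\mu e_\tau(k_t^\mu).
\end{align*}
Equality holds exactly when, for each $t$, we have $k_t^\nu(X'_{<t})=J_\tau k_t^\mu(X_{<t})$ and $X_t'$ is the image of $X_t$ under the corresponding Brenier map. These conditions determine $\nu$.

Construct $Y^\tau$ and $K_t^\tau$ as above, with $\eta^\tau$ in place of $\eta$, and put $\nu_j=\Law(Y^\tau(j\tau))$. The argument for \eqref{eq:kernels} gives
\begin{equation}\label{eq:dkernels}
 k_t^{\nu_j}(Y^\tau_{<t}(j\tau))=\Law(Y_t^\tau(j\tau)\mid Y^\tau_{<t})=J_\tau^jK_t^\tau.
\end{equation}
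Hence $(Y^\tau(j\tau),Y^\tau((j+1)\tau))$ is bicausal and satisfies the equality conditions. Therefore $\nu_{j+1}$ is the unique minimizer in \eqref{eq:scheme}.

\paragraph{Convergence.}
Build $Y^\tau$ and $Y$ jointly. Given their common past, couple $\eta^\tau[K_t^\tau]$ and $\eta[K_t]$ optimally. By \eqref{eq:kernels} and \eqref{eq:dkernels}, $(Y^\tau(j\tau),Y(j\tau))$ is bicausal for every $j\le S/\tau$. It therefore suffices to prove, by induction on $t$, that $\E\|Y^\tau_t-Y_t\|_\infty^2\to0$. We have
\[
 \E\|Y^\tau_t-Y_t\|_\infty^2\le2\,\E W_2\bigl(\eta^\tau[K_t^\tau],\eta[K_t^\tau]\bigr)^2+2\,\E W_2\bigl(\eta[K_t^\tau],\eta[K_t]\bigr)^2.
\]
The law of $K_t^\tau$ does not depend on $\tau$. The first term thus vanishes by Lemma~\ref{lem:particles} and dominated convergence.

For the second term, $Y^\tau_{<t}(0)$ and $Y_{<t}(0)$ have the same fixed law, and their difference tends to zero in probability. By Lusin's theorem, $z\mapsto\eta[k_t^{\mu_0}(z)]$ is uniformly continuous on compact sets of probability arbitrarily close to one. The integrand therefore tends to zero in probability. It is bounded by the uniformly integrable family $2B(K_t^\tau)+2B(K_t)$, so its mean vanishes too.

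\paragraph{Uniqueness.}
Let $(\widetilde\mu_s)$ be another weak solution starting at $\mu_0$, with velocity $\widetilde b$. The superposition principle \cite[Theorem~8.2.1]{AGS} provides a random integral curve $\widetilde Y$ of $\widetilde b$ with $\widetilde Y(s)\sim\widetilde\mu_s$. Suppose inductively that $\widetilde Y_{<t}$ and $Y_{<t}$ have the same law. Then $\widetilde Y_{<t}(s)$ determines $\widetilde Y_{<t}$ for each $s>0$, so
\[
 \lambda_s:=\Law(\widetilde Y_t(s)\mid\widetilde Y_{<t})=k_t^{\widetilde\mu_s}(\widetilde Y_{<t}(s)),\qquad s>0.
\]
Conditionally on $\widetilde Y_{<t}$, the narrowly continuous curve $(\lambda_s)_{s\ge0}$ solves the continuity equation with field $\widetilde b_t(s,\widetilde Y_{<t}(s),\cdot)$. By Fubini's theorem, its flux equals $-\nabla\lambda_s$ for almost every $s$. Hence it solves the heat equation, and $\lambda_s=\lambda_0*\gamma_s$.

The cost of a bicausal coupling $(X,X')$ of $\widetilde\mu_s$ and $\mu_0$ is at least
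\[
 \E\bigl[|X_{<t}-X'_{<t}|^2+W_2\bigl(k_t^{\widetilde\mu_s}(X_{<t}),k_t^{\mu_0}(X'_{<t})\bigr)^2\bigr].
\]
Continuity in $\AW$ therefore implies that $(\widetilde Y_{<t}(s),\lambda_s)$ converges in law to $(Y_{<t}(0),K_t)$ as $s\downarrow0$. The same pair converges almost surely to $(\widetilde Y_{<t}(0),\lambda_0)$. Thus $\lambda_0=k_t^{\mu_0}(\widetilde Y_{<t}(0))$. The conditional law of $\widetilde Y_t$ is concentrated on $\Gamma[\lambda_0]$ and has marginals $\lambda_s$, so it equals $\eta[\lambda_0]$. This closes the induction and gives $\widetilde\mu_s=\mu_s$. Since $S$ was arbitrary, the theorem is proved.\qed

\section{Estimates for the adapted Fokker--Planck equation}\label{sec:pde}

This section proves Theorem~\ref{thm:pde}. We use the standard Moser estimates \cite[Section~13.3]{Taylor}. For integers $r\ge1$ and $|\alpha|\le r$,
\begin{equation}\label{eq:moser}
\begin{aligned}
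 \|fg\|_r&\le C(\|f\|_\infty\|g\|_r+\|f\|_r\|g\|_\infty),\\
 \|[\partial^\alpha,f]\nabla g\|_0&\le C(\|\nabla f\|_\infty\|g\|_r+\|f\|_r\|\nabla g\|_\infty).
\end{aligned}
\end{equation}
Also, $\|F(f)\|_r\le C(1+\|f\|_r)$ if $f$ takes values in a fixed compact set near which $F$ is smooth.

\subsection{Local existence and uniqueness}

Integrating \eqref{eq:FP} over $x_{>t}$ shows that the density of $X_{1:t}$ solves the continuity equation with field $b_{1:t}$. Dividing successive marginals gives
\begin{equation}\label{eq:system}
 \partial_sk_t+\sum_{i<t}b_i\cdot\nabla_ik_t=\Delta_tk_t+\nabla_t\cdot(k_tm_t),
 \qquad b_t=-\nabla_t\log k_t-m_t,
\end{equation}
where
\[
 m_t=\mathcal M(k)_t:=\int\nabla_tV\prod_{i>t}k_i\,dx_{>t}.
\]
Conversely, if positive probability kernels solve this system, then $\rho=\prod_tk_t$ solves \eqref{eq:FP}.

First let $m$ be a prescribed smooth triangular field. Then \eqref{eq:system} can be solved successively for $t=1,\dots,T$. Along the flow of $b_{<t}$, the $t$-th equation is a linear parabolic equation on $\T^d$ that depends smoothly on the initial history. It has a unique smooth positive solution on the whole time interval, and $\int k_t\,dx_t=1$ is preserved. This already proves global existence in case (ii), where $m_t=\nabla V_t$ does not depend on $k$. The maximum principle gives
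\begin{equation}\label{eq:min}
 \min k_t(s)\ge\exp\bigl(-s\|\nabla_t\cdot m_t\|_\infty\bigr)\min k_t(0).
\end{equation}

Suppose that $\|k\|_{C^2}+\|1/k\|_\infty+\|m\|_{C^1}\le K$. Then $b$ is bounded in $C^1$, and the Moser estimates give
\[
 \|b_i\|_r\le C(\|\nabla_ik_i\|_r+\|k\|_r+\|m\|_r),\qquad\|k_tm_t\|_r\le C(\|k\|_r+\|m\|_r).
\]
Here we used $\|k\|_r\ge1$. Apply $\partial^\alpha$ to \eqref{eq:system}, test against $\partial^\alpha k_t$, and sum over $|\alpha|\le r$. Integration by parts and \eqref{eq:moser} give
\[
 \frac12\frac d{ds}\|k_t\|_r^2+\|\nabla_tk_t\|_r^2
 \le C\|k_t\|_r\Bigl(\|k_t\|_r+\sum_{i<t}\|b_i\|_r\Bigr)+\|k_tm_t\|_r\|\nabla_tk_t\|_r.
\]
After summing over $t$, Young's inequality absorbs every term $\|\nabla_ik_i\|_r$ on the right. Hence
\begin{equation}\label{eq:energy}
 \frac d{ds}\|k\|_r^2\le C_{r,K}\bigl(\|k\|_r^2+\|m\|_r^2\bigr).
\end{equation}

Now let $(k',m')$ be a second pair obeying the same bound. Write $\bar k=k-k'$, and define $\bar m$ and $\bar b$ similarly. Then
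\[
 \partial_s\bar k_t+\sum_{i<t}\bigl(b_i\cdot\nabla_i\bar k_t+\bar b_i\cdot\nabla_ik_t'\bigr)
 =\Delta_t\bar k_t+\nabla_t\cdot(\bar k_tm_t+k_t'\bar m_t),
\]
and $\|\bar b_i\|_0\le C(\|\nabla_i\bar k_i\|_0+\|\bar k\|_0+\|\bar m\|_0)$. Testing against $\bar k_t$ and absorbing as before yields
\begin{equation}\label{eq:difference}
 \frac d{ds}\|\bar k\|_0^2\le C_K\bigl(\|\bar k\|_0^2+\|\bar m\|_0^2\bigr).
\end{equation}
On bounded subsets of $L^\infty$, we also have
\begin{equation}\label{eq:M}
 \|\mathcal M(k)\|_r\le C_r\|k\|_r,\qquad\|\mathcal M(k)-\mathcal M(k')\|_0\le C\|k-k'\|_0.
\end{equation}

Set $k^{(0)}\equiv k(0)$, and let $k^{(l+1)}$ solve \eqref{eq:system} with $m=\mathcal M(k^{(l)})$ and initial value $k(0)$. Let $R\ge\|k(0)\|_n+\|1/k(0)\|_\infty$. Since $H^n\subset C^2$, a continuity argument based on \eqref{eq:min}, \eqref{eq:energy}, and \eqref{eq:M} gives a time $S_0(R)>0$ such that, by induction on $l$,
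\[
 \|k^{(l)}\|_n+\|1/k^{(l)}\|_\infty\le2R\qquad\text{on }[0,S_0].
\]
For each $r$, Gronwall's lemma applied to $\max_{l'\le l}\|k^{(l')}\|_r^2$ bounds all iterates in $H^r$ on the same interval. By \eqref{eq:difference} and \eqref{eq:M}, the squared $L^2$ distance between consecutive iterates is at most $C(CS_0)^l/l!$. Interpolation shows that the iterates converge in every $C([0,S_0];H^r)$, and the limit is a smooth positive solution. The same two inequalities give uniqueness. Since $S_0$ depends only on $R$,
\begin{equation}\label{eq:continuation}
 S_*<\infty\quad\Longrightarrow\quad\sup_{s<S_*}\bigl(\|k(s)\|_n+\|1/k(s)\|_\infty\bigr)=\infty.
\end{equation}

\subsection{Decay of the relative entropy}

Write $p_t=k_t^\pi$ and $h_t=\E_\rho\KL(k_t\mid p_t)$. Since $\nabla_t\log p_t=-\E_\pi[\nabla_tV\mid\FF_t]$, formula \eqref{eq:b} becomes
\begin{equation}\label{eq:brel}
 -b_t=\nabla_t\log\frac{k_t}{p_t}+\bigl(\E_\rho[\nabla_tV\mid\FF_t]-\E_\pi[\nabla_tV\mid\FF_t]\bigr).
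\end{equation}
By Pinsker's inequality and the chain rule, the term in parentheses has squared $L^2(\rho)$ norm at most $C\sum_{i>t}h_i$. The kernels $p_t$ satisfy a uniform logarithmic Sobolev inequality \cite{HS}, so
\[
 h_t\le C\|b_t\|_{L^2(\rho)}^2+C\sum_{i>t}h_i.
\]
Backward induction from $t=T$ gives $\KL(\rho\mid\pi)=\sum_th_t\le C\|b\|_{L^2(\rho)}^2$. Together with \eqref{eq:dissipation}, this proves \eqref{eq:decay}.

\subsection{Scalar paths}

Let $d=1$, and suppose that $S_*<\infty$. All bounds below are uniform on $[0,S_*)$. Define $X(0,u)$ for $u\in\R^T$ recursively by $\int_0^{X_t}k_t(0,X_{<t},y)\,dy=u_t$, and transport it by the lifted flow of $b$. Then $X(s,\cdot)$ is a triangular diffeomorphism, $X(s,u)-u$ is periodic, and $X(s,\cdot)$ maps the uniform law on $\T^T$ to $\mu_s$. In particular, $q_t:=\partial_{u_t}X_t=1/k_t(s,X_{1:t})$. Formula \eqref{eq:b} becomes
\begin{equation}\label{eq:lagrange}
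 \partial_sX_t=-\partial_{u_t}(1/q_t)-g_t,\qquad
 g_t(s,u_{1:t})=\int(\nabla_tV)(X(s,u))\,du_{>t}.
\end{equation}

\paragraph{Density bounds.}
For fixed $u_{<t}$, the function $\kappa(s,x)=k_t(s,X_{<t}(s,u),x)$ solves
\[
 \partial_s\kappa=\partial_x^2\kappa+\partial_x(\widetilde m\kappa),\qquad\widetilde m=m_t(s,X_{<t}(s,u),x),
\]
and $|\widetilde m|\le\|\nabla V\|_\infty$. By Aronson's estimates \cite{Aronson}, the fundamental solution on $\R$ lies between two positive multiples of Gaussian kernels, with constants depending only on $\|\nabla V\|_\infty$ and $S_*$. The initial kernels are bounded above and away from zero. Hence $C^{-1}\le k_t\le C$, and the same holds for $q_t$.

\paragraph{First derivatives.}
For $i\le t$, the periodic function $w=\partial_{u_i}X_t$ satisfies, by \eqref{eq:lagrange},
\[
 \partial_sw=\partial_{u_t}\bigl(q_t^{-2}\partial_{u_t}w\bigr)-\partial_{u_i}g_t,
 \qquad|\partial_{u_i}g_t|\le C\|DX\|_\infty.
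\]
The maximum principle gives $\|DX(s)\|_\infty\le C+C\int_0^s\|DX\|_\infty$, so $DX$ is bounded. This matrix is triangular with diagonal entries at least $C^{-1}$, so its inverse is bounded too.

\paragraph{Higher derivatives.}
Let $U_t(s,u_{<t},\cdot)$ be the inverse of $X_t(s,u_{<t},\cdot)$. Then $\partial_xU_t=\kappa$ and $\partial_sU_t=-\kappa\,\partial_sX_t$. Therefore
\begin{equation}\label{eq:U}
 \partial_sU_t=\partial_x^2U_t+\widetilde m\,\partial_xU_t,\qquad\widetilde m=g_t(s,u_{<t},U_t).
\end{equation}
Let $r\ge2$, and assume that the derivatives of $X$ of orders $1,\dots,r-1$ are bounded. Put $A_r=\|D^rX\|_\infty$. By the chain rule and the bounds on $q_t$, the derivatives of $U_t$ and $\widetilde m$ in $(u_{<t},x)$ of those orders are bounded as well. At order $r$, the chain rule gives
\[
 \|D^rU_t\|_\infty+\|D^r\widetilde m\|_\infty\le C(1+A_r),\qquad A_r\le C\bigl(1+\max_t\|D^rU_t\|_\infty\bigr).
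\]
For $|\alpha|=r$, the periodic function $W=\partial^\alpha U_t$ satisfies, by \eqref{eq:U},
\[
 \partial_sW-\partial_x^2W-\widetilde m\,\partial_xW=\sum_{0<\beta\le\alpha}\binom\alpha\beta\partial^\beta\widetilde m\;\partial^{\alpha-\beta}\partial_xU_t.
\]
In each product, the two orders lie in $[1,r]$ and add up to $r+1$. At most one factor has order $r$, so the right side is bounded by $C(1+A_r)$. The maximum principle gives $A_r(s)\le C+C\int_0^sA_r$, and $A_r$ is bounded.

By induction, $k_t=(1/q_t)\circ X^{-1}$ is bounded in every $C^r$. This contradicts \eqref{eq:continuation} and proves case (i).

\subsection{Initial laws near equilibrium}

\paragraph{The linearized operator.}
Let $\mathcal Z$ be the space of smooth families $\zeta=(\zeta_t(x_{1:t}))_t$ with $\int\zeta_t\,dx_t=0$. It is stable under differentiation. We equip it with the inner product $\langle\zeta,\zeta'\rangle=\sum_t\int\zeta_t\zeta'_tp_t^{-2}\,d\pi$, whose norm is equivalent to $\|\cdot\|_0$. The functions $\zeta_t/p_t$ are martingale differences under $\pi$. Define
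\[
 (\Lambda\zeta)_t=\E_\pi\Bigl[\nabla_t\sum_i\frac{\zeta_i}{p_i}\Bigm|\FF_t\Bigr]
 =\nabla_t\frac{\zeta_t}{p_t}+\sum_{i>t}\E_\pi\Bigl[\frac{\zeta_i}{p_i}\nabla_tV\Bigm|\FF_t\Bigr].
\]
The second equality follows by differentiating $\int(\zeta_i/p_i)e^{-V}dx_{>t}=0$ in $x_t$. Integration by parts and orthogonality of martingale differences show that the adjoint of $\Lambda$, on triangular fields in $L^2(\pi)$, is
\[
 (\Lambda^*v)_t=-\sum_{i<t}v_i\cdot\nabla_ip_t-\nabla_t\cdot(p_tv_t).
\]
The Poincar\'e inequality for $p_i$ gives $\|\zeta_i\|_0\le C\|\nabla_i(\zeta_i/p_i)\|_0$. Backward induction in the formula for $\Lambda$ then yields
\begin{equation}\label{eq:coercive}
 \sum_t\|\nabla_t\zeta_t\|_0^2\le C\|\Lambda\zeta\|_{L^2(\pi)}^2.
\end{equation}

\paragraph{The nonlinear estimate.}
Put $\xi=k-p\in\mathcal Z$ and
\[
 D_r^2=\sum_t\|\nabla_t\xi_t\|_r^2,\qquad e=D_{n-1}+\|\xi\|_nD_n.
\]
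The Poincar\'e inequality in $x_t$ gives $\|\xi\|_r\le CD_r$. Suppose that $\|\xi\|_n\le\delta_1$, with $\delta_1$ so small that $\frac12\le k_t/p_t\le2$. The term in parentheses in \eqref{eq:brel} equals
\[
 \E_\pi\Bigl[\Bigl(\prod_{i>t}(1+\xi_i/p_i)-1\Bigr)\nabla_tV\Bigm|\FF_t\Bigr].
\]
Since $H^n$ is an algebra, expanding \eqref{eq:brel} gives $\|b+\Lambda\xi\|_n\le C\|\xi\|_nD_n$. The operator $\Lambda$ is built from $\nabla_t$, integration over $x_{>t}$, and smooth multipliers. Only the multipliers fail to commute with $\partial^\alpha$, and each commutator removes one derivative. Hence, for $|\alpha|\le n$,
\begin{equation}\label{eq:bexp}
 \|b\|_n\le CD_n,\qquad\|b\|_{n-1}+\|\partial^\alpha b+\Lambda\partial^\alpha\xi\|_0\le Ce.
\end{equation}

The system \eqref{eq:system} reads
\[
 \partial_s\xi=\Lambda^*b+Q,\qquad Q_t=-\sum_{i<t}b_i\cdot\nabla_i\xi_t-\nabla_t\cdot(\xi_tb_t).
\]
We integrate the divergence terms by parts in $x_t$, and treat the transport terms as in \eqref{eq:energy}. This gives
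\[
 |\langle[\partial^\alpha,\Lambda^*]b,\partial^\alpha\xi\rangle|\le C\|b\|_{n-1}D_n,\qquad
 |\langle\partial^\alpha Q,\partial^\alpha\xi\rangle|\le C\|b\|_n\|\xi\|_nD_n.
\]
By \eqref{eq:bexp}, both bounds are at most $CeD_n$, and
\[
 \langle\Lambda^*\partial^\alpha b,\partial^\alpha\xi\rangle\le-\|\Lambda\partial^\alpha\xi\|_{L^2(\pi)}^2+CeD_n.
\]
Let $G=\sum_{|\alpha|\le n}\langle\partial^\alpha\xi,\partial^\alpha\xi\rangle$, which is comparable to $\|\xi\|_n^2$. Summing and using \eqref{eq:coercive}, we obtain
\[
 G'\le-cD_n^2+CD_{n-1}D_n+C\delta_1D_n^2.
\]
Separating high and low Fourier modes gives $D_{n-1}\le\theta D_n+C_\theta\|\xi\|_0$ for every $\theta>0$. For small $\theta$ and $\delta_1$, it follows that $G'\le-c'G+C\|\xi\|_0^2$ with $c'>0$. Since $\frac12\le k_t/p_t\le2$, the chain rule and \eqref{eq:decay} give
\[
 \|\xi(s)\|_0^2\le C\,\KL(\mu_s\mid\pi)\le C\,\KL(\mu_0\mid\pi)\le CG(0).
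\]
Therefore $\|\xi(s)\|_n\le C\|\xi(0)\|_n$ for as long as $\|\xi\|_n\le\delta_1$. Finally, $\|\xi(0)\|_n\le C\|\rho_0-\pi\|_n$ when the latter norm is small. For small $\delta$, the threshold $\delta_1$ is never reached, and \eqref{eq:continuation} gives $S_*=\infty$. This proves case (iii) and completes the proof of Theorem~\ref{thm:pde}.\qed

\begin{thebibliography}{99}\small
\bibitem{ABGHP} B. Acciaio, D. Bartl, A. Grass, S. Hou, and G. Pammer. The geometry of the adapted Bures--Wasserstein space. arXiv:2602.00623, 2026.
\bibitem{AKPR} B. Acciaio, D. Kr\v sek, G. Pammer, and M. Rodrigues. Absolutely continuous curves of stochastic processes. arXiv:2506.13634, 2025.
\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Second edition, Birkh\"auser, 2008.
\bibitem{ALS} L. Ambrosio, S. Lisini, and G. Savar\'e. Stability of flows associated to gradient vector fields and convergence of iterated transport maps. \emph{Manuscripta Math.}, 121:1--50, 2006.
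\bibitem{Aronson} D. G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 22:607--694, 1968.
\bibitem{BBLZ} J. Backhoff, M. Beiglb\"ock, Y. Lin, and A. Zalashko. Causal transport in discrete time and applications. \emph{SIAM J. Optim.}, 27:2528--2562, 2017.
\bibitem{BBP} D. Bartl, M. Beiglb\"ock, and G. Pammer. The Wasserstein space of stochastic processes. \emph{J. Eur. Math. Soc.}, 28:393--454, 2026.
\bibitem{BW} D. Bartl and J. Wiesel. Sensitivity of multiperiod optimization problems with respect to the adapted Wasserstein distance. \emph{SIAM J. Financial Math.}, 14:704--720, 2023.
\bibitem{CLP} G. Conforti, D. Lacker, and S. Pal. Projected Langevin dynamics and a gradient flow for entropic optimal transport. arXiv:2309.08598, 2023.
\bibitem{DGW} H. Djellout, A. Guillin, and L. Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.}, 32:2702--2732, 2004.
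\bibitem{HS} R. Holley and D. Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Stat. Phys.}, 46:1159--1194, 1987.
\bibitem{JKO} R. Jordan, D. Kinderlehrer, and F. Otto. The variational formulation of the Fokker--Planck equation. \emph{SIAM J. Math. Anal.}, 29:1--17, 1998.
\bibitem{Marton} K. Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.}, 24:857--866, 1996.
\bibitem{Otto} F. Otto. The geometry of dissipative evolution equations: the porous medium equation. \emph{Comm. Partial Differential Equations}, 26:101--174, 2001.
\bibitem{OV} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 173:361--400, 2000.
\bibitem{PePo} J. Peszek and D. Poyato. Heterogeneous gradient flows in the topology of fibered optimal transport. \emph{Calc. Var. Partial Differential Equations}, 62, 2023.
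\bibitem{PP} G. Ch. Pflug and A. Pichler. A distance for multistage stochastic optimization models. \emph{SIAM J. Optim.}, 22:1--23, 2012.
\bibitem{SZ} N. Sauldubois and X. Zhang. Projected McKean--Vlasov dynamics for entropic weak optimal transport. arXiv:2605.30560, 2026.
\bibitem{Tal} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 6:587--600, 1996.
\bibitem{Taylor} M. E. Taylor. \emph{Partial Differential Equations III: Nonlinear Equations}. Second edition, Springer, 2011.
\bibitem{Wang} X. Wang. Limit distributions and bootstrap for smooth adapted Wasserstein distances. arXiv preprint, November 2026.
\bibitem{Yau} H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.}, 22:63--80, 1991.
\end{thebibliography}
\end{document}
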